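\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\diam}{\operatorname{diam}}

\title{A Short Proof of Sharp Hereditary Diameter Rigidity\\ in $L_1$-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

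\begin{abstract}
Consider subsets of the unit ball of a real $L_1$-space whose non-empty
relatively weakly open subsets all have diameter at least $\delta$. Chiclana
showed that a countable convex combination of such sets has the same property
with $\delta/4$ in place of $\delta$, and, by a second argument, that nothing is
lost when $\delta=2$. We give one short proof of both theorems, which also shows
that nothing is lost for any $\delta$. It rests on an explicit slice, estimated
with the triangle and Cauchy--Schwarz inequalities, and it applies to every
measure space.
\end{abstract}

\section{Introduction}

A Banach space has the diameter two property when all non-empty relatively
weakly open subsets of its unit ball have diameter two. It has the strong
diameter two property when this remains true for finite convex combinations of
such subsets; see \cite{ALN}. The second condition is strictly stronger, since
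averaging large open sets can produce a very small set \cite{BLR}.

The same comparison can be made for finer topologies. Let $D$ be a non-empty
bounded convex set in a Banach space, and let $\tau$ be a topology on $D$ that
contains the relative weak topology. Replacing the ball by $D$ and the weak
topology by $\tau$ defines the \emph{$\tau$-diameter two} and
\emph{$\tau$-strong diameter two properties}. For $C\subset D$, write
$d_\tau(C)$ for the infimum of the diameters of the non-empty relatively
$\tau$-open subsets of $C$, and $s_\tau(C)$ for the corresponding infimum over
their finite convex combinations. The set $D$ has the \emph{$\tau$-convex point
of continuity property} ($\tau$-CPCP) if $d_\tau(C)=0$ for all non-empty convex
$C\subset D$, and it is \emph{$\tau$-strongly regular} if $s_\tau(C)=0$ for all
such $C$. If the last condition is imposed only on $\tau$-open $C$, then $D$ is
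\emph{$\tau$-strongly regular for open subsets}.

These notions come from work of L\'opez-P\'erez and Medina \cite{LM} on the
Krein--Milman and Radon--Nikod\'ym properties. They found a topology $\tau$ for
which $B_{c_0}$ is $\tau$-strongly regular for open subsets although all its
non-empty $\tau$-open subsets have diameter two.

Chiclana \cite{Ch} proved that real $L_1$-spaces admit no such example. In his
terminology, a non-empty subset of the unit ball is \emph{wHD-$\delta$} if none
of its non-empty relatively weakly open subsets has diameter less than $\delta$.
He showed that a countable convex combination of wHD-$\delta$ sets is
wHD-$(\delta/4)$ \cite[Theorem~1.1]{Ch}, and that it is wHD-$2$ when $\delta=2$
\cite[Theorem~1.2]{Ch}. Both proofs apply Baire's theorem in the dual ball to
sets of functionals of large oscillation. The weak-star density of these sets is
obtained in two ways. For $\delta=2$ it comes from counting overlaps in large,
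almost diametral families. For general $\delta$ it comes from the
Dunford--Pettis criterion and the quantitative results of \cite{AC,CPR} on weak
compactness and dentability. We are not aware of any other proof.

This note replaces all of these steps by one elementary estimate, which also
gives the best constant. Below, $X=L_1(\mu;\R)$, where $\mu$ is any measure, and
$\sum_i\lambda_iC_i$ denotes the set of sums $\sum_i\lambda_ic_i$ with
$c_i\in C_i$.

\begin{theorem}\label{thm:main}
For each $i\geq1$, let $\delta_i\in[0,2]$ and let $C_i\subset B_X$ be
wHD-$\delta_i$. If $\lambda_i\geq0$ and $\sum_{i=1}^\infty\lambda_i=1$, then
\[
  \sum_{i=1}^\infty\lambda_iC_i
  \quad\text{is wHD-}\delta,\qquad\text{where}\quad
  \delta=\sum_{i=1}^\infty\lambda_i\delta_i .
\]
In particular, finite and countable convex combinations of wHD-$\delta$ subsets
of $B_X$ are wHD-$\delta$.
\end{theorem}

The last sentence contains Theorems~1.1 and~1.2 of \cite{Ch}. The value of
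$\delta$ cannot be increased. Indeed, $L_1[0,1]$ has the diameter two property
(see, e.g., \cite[Proposition~4.12]{MPR}), so $C_i=(\delta_i/2)B_{L_1[0,1]}$ is
wHD-$\delta_i$, and for these sets $\sum_i\lambda_iC_i$ is a ball of diameter
exactly $\delta$.

The factor $1/4$ therefore disappears from \cite[Corollary~1.3]{Ch} as well.

\begin{corollary}\label{cor:top}
Suppose that a topology $\tau$ on a non-empty set $D\subset B_X$ contains the
relative weak topology. Then all finite or countable convex combinations of
non-empty $\tau$-open sets are wHD-$d_\tau(D)$. Moreover,
$s_\tau(C)=d_\tau(C)$ for every non-empty $C\subset D$.
\end{corollary}

The applications in \cite[Corollary~1.4]{Ch} can be read off from this equality.

\begin{corollary}[Chiclana]\label{cor:cons}
In the situation of Corollary~\ref{cor:top}, assume that $D$ is convex.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The $\tau$-diameter two and $\tau$-strong diameter two properties of $D$
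are equivalent.
\item The $\tau$-CPCP and $\tau$-strong regularity of $D$ are equivalent.
\item If $d_\tau(D)>0$, then $D$ fails to be $\tau$-strongly regular for open
subsets.
\end{enumerate}
\end{corollary}

Several ideas in the proof have earlier sources. From \cite{Ch} we take the aim
of finding differences of points of a set that live where a prescribed function
is small, and the device of shrinking each $C_i$ to a weak neighborhood of one
of its points. Slicing a set near a point of almost maximal norm is the
classical way to prove dentability in Hilbert space. The principle that a
strictly convex integrand such as $\sqrt{1+t^2}$ turns weak convergence into a
stronger mode of convergence goes back to Reshetnyak \cite{Re} and Visintin
\cite{Vi}; see also \cite{BY}. Lemma~\ref{lem:slice} is a version of that
principle for slices. What we add is its combination with a one-summand-at-a-time
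induction. No result from these papers is used in the proofs.

Section~\ref{sec:prelim} fixes notation and records two standard inequalities.
Section~\ref{sec:roadmap} deduces the results above from a proposition on the
diameter of a sum of two sets, and Section~\ref{sec:aux} proves that proposition.

\section{Preliminaries}\label{sec:prelim}

We fix a measure space $(\Omega,\Sigma,\mu)$, with no finiteness assumption. The
norm of $X=L_1(\mu;\R)$ is written $\|\cdot\|$, its closed unit ball is $B_X$,
and all integrals are taken over $\Omega$ with respect to $\mu$.

\begin{definition}[\cite{Ch}]
For $\delta\in[0,2]$, a non-empty set $C\subset B_X$ is \emph{wHD-$\delta$} if
$\diam(C\cap W)\geq\delta$ whenever $W\subset X$ is weakly open and meets $C$.
\end{definition}

We allow $\delta=0$, which imposes no condition. The sets $C\cap W$ in the
definition are again wHD-$\delta$, because the intersection of two weakly open
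sets is weakly open. Among them are the \emph{slices} of $C$, by which we mean
the non-empty sets $\{f\in C:\ell(f)>m\}$ with $m\in\R$ and $\ell\colon X\to\R$
continuous and affine, possibly constant.

For all $u,v\in X$ we have
\begin{align}
  \|u+v\|&\geq\|u\|+\|v\|-2\int\min(|u|,|v|), \label{eq:overlap}\\
  \|u\|^2+\|v\|^2&\leq\left(\int\sqrt{u^2+v^2}\right)^2. \label{eq:plane}
\end{align}
The first inequality is the integral of
$|u+v|\geq\bigl||u|-|v|\bigr|=|u|+|v|-2\min(|u|,|v|)$. The second is the
triangle inequality $\left|\int F\right|\leq\int|F|$ for the function
$F=(|u|,|v|)$ with values in the Euclidean plane.

\section{Roadmap and proof of the main results}\label{sec:roadmap}

The proof has two parts. In Section~\ref{sec:aux} we show that adding a
wHD-$\delta$ set to any bounded set increases the diameter by at least $\delta$.
In this section we apply that fact to the summands one at a time. The precise
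statement is the following.

\begin{proposition}\label{prop:add}
If $A\subset X$ is non-empty and bounded, $C\subset B_X$ is wHD-$\delta$, and
$0\leq\lambda\leq1$, then
\[
  \diam(A+\lambda C)\geq\diam(A)+\lambda\delta .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $K=\sum_i\lambda_iC_i$. The series involved converge absolutely, and
$K\subset B_X$. Let $W$ be a weakly open set containing a point
$x=\sum_i\lambda_ic_i$ with $c_i\in C_i$. Take a convex weakly open neighborhood
$V$ of $0$ with $x+V\subset W$. The set $D_i=C_i\cap(c_i+V)$ contains $c_i$ and
is wHD-$\delta_i$. Define
\[
  A_0=\{x\},\qquad A_n=A_{n-1}+\lambda_n(D_n-c_n)\quad(n\geq1).
\]
Every point of $A_n$ has the form
\[
  x+\sum_{i\leq n}\lambda_i(d_i-c_i)
  =\sum_{i\leq n}\lambda_id_i+\sum_{i>n}\lambda_ic_i,
  \qquad d_i\in D_i.
\]
The left side lies in $x+V$, since $V$ is convex and contains $0$, and the right
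side lies in $K$. Thus $A_n\subset K\cap W$. Translations preserve diameters, so
Proposition~\ref{prop:add} gives
$\diam(A_n)\geq\diam(A_{n-1})+\lambda_n\delta_n$. Hence
\[
  \diam(K\cap W)\geq\diam(A_n)\geq\sum_{i\leq n}\lambda_i\delta_i
\]
for every $n$, and we let $n\to\infty$. Finite combinations are the case in
which $\lambda_i=0$ for all large $i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:top}]
A relatively weakly open subset of a $\tau$-open set is $\tau$-open. Hence every
non-empty $\tau$-open set is wHD-$d_\tau(D)$, and Theorem~\ref{thm:main} gives
the first claim. Applying this claim to $C$ with its induced topology, we get
$s_\tau(C)\geq d_\tau(C)$. Combinations with a single term give the reverse
inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cons}]
Since $D\subset B_X$, the two properties in (i) say that $d_\tau(D)=2$ and that
$s_\tau(D)=2$. Those in (ii) say that $d_\tau$, respectively $s_\tau$, vanishes
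on all non-empty convex subsets of $D$. In (iii), $D$ is itself a convex
$\tau$-open set with $s_\tau(D)=d_\tau(D)>0$.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

It remains to prove Proposition~\ref{prop:add}. By \eqref{eq:overlap}, it is
enough to find a slice in which all differences are almost disjoint from a given
function $w$. Every bounded set has such a slice. To construct it, we view each
$f\in C$ as the plane-valued function $(f,w)$ and pick $(g,w)$ of almost maximal
norm. We then split $(f,w)$, at each point of $\Omega$, into its components
parallel and perpendicular to $(g,w)$.

\begin{lemma}\label{lem:slice}
Let $C\subset X$ be non-empty and bounded, let $w\in X$, and let
$\varepsilon>0$. Then $C$ has a slice $S$ such that
\[
  \int\min(|w|,|y-z|)\leq\varepsilon\qquad\text{for all }y,z\in S.
\]
\end{lemma}

\begin{proof}
If $w=0$, take $S=C$. Otherwise
\[
  M=\sup_{f\in C}\int\sqrt{f^2+w^2}
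\]
is finite and positive. Fix $0<\eta<M$ with $2M\eta\leq\varepsilon^2$, and
choose $g\in C$ such that $\rho=\sqrt{g^2+w^2}$ satisfies
$\int\rho>\sqrt{M^2-\eta^2}$. For $f\in X$, put
\[
  a_f=\frac{fg+w^2}{\rho},\qquad b_f=\frac{w(f-g)}{\rho},
\]
where all quotients by $\rho$ are taken to be $0$ on $\{\rho=0\}$. The identity
\[
  (fg+w^2)^2+w^2(f-g)^2=(f^2+w^2)(g^2+w^2)
\]
shows that $a_f^2+b_f^2\leq f^2+w^2$. So $a_f,b_f\in X$, and \eqref{eq:plane}
gives
\begin{equation}\label{eq:pyth}
  \|a_f\|^2+\|b_f\|^2\leq M^2\qquad\text{for all }f\in C.
\end{equation}
The map $f\mapsto\int a_f$ is affine, and it is continuous because
$|g/\rho|\leq1$. Since $a_g=\rho$, the set
\[
  S=\left\{f\in C:\int a_f>\sqrt{M^2-\eta^2}\right\}
\]
contains $g$, and is therefore a slice of $C$. By \eqref{eq:pyth},
$\|b_f\|<\eta$ for every $f\in S$.

Now let $y,z\in S$. We have $|w|\,|y-z|=\rho\,|b_y-b_z|$ everywhere, both sides
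being $0$ where $\rho=0$. The minimum of two non-negative numbers is at most
their geometric mean, so the Cauchy--Schwarz inequality yields
\[
  \int\min(|w|,|y-z|)
  \leq\int\sqrt{\rho\,|b_y-b_z|}
  \leq\sqrt{\|\rho\|\,\|b_y-b_z\|}
  \leq\sqrt{2M\eta}\leq\varepsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:add}]
Let $p,q\in A$ and $\varepsilon>0$, and let $S$ be the slice of $C$ that
Lemma~\ref{lem:slice} provides for $w=p-q$. As $C$ is wHD-$\delta$, there are
$y,z\in S$ with $\|y-z\|>\delta-\varepsilon$. The points $p+\lambda y$ and
$q+\lambda z$ belong to $A+\lambda C$. Using \eqref{eq:overlap} and
$0\leq\lambda\leq1$, we obtain
\begin{align*}
  \diam(A+\lambda C)\geq\|w+\lambda(y-z)\|
  &\geq\|w\|+\lambda\|y-z\|-2\int\min(|w|,|y-z|)\\
  &\geq\|p-q\|+\lambda\delta-3\varepsilon .
\end{align*}
Let $\varepsilon\to0$ and take the supremum over $p,q\in A$.
\end{proof}

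\begin{remark}
The results also hold in complex $L_1(\mu)$. In Lemma~\ref{lem:slice} we may
replace $w$ by $|w|$. We then write $|f|^2$, $|g|^2$ and
$\operatorname{Re}(f\bar g)$ in place of $f^2$, $g^2$ and $fg$. On $\{\rho>0\}$,
\[
  \rho^2\bigl(|f|^2+w^2-a_f^2-|b_f|^2\bigr)
  =|f|^2|g|^2-\bigl(\operatorname{Re}(f\bar g)\bigr)^2\geq0,
\]
so \eqref{eq:pyth} still holds. The rest of the argument is unchanged, with
slices defined by real-affine maps.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALN}
T.~A. Abrahamsen, V.~Lima and O.~Nygaard,
\emph{Remarks on diameter 2 properties},
J. Convex Anal. \textbf{20} (2013), 439--452.

\bibitem{AC}
C.~Angosto and B.~Cascales,
\emph{Measures of weak noncompactness in Banach spaces},
Topology Appl. \textbf{156} (2009), 1412--1421.

\bibitem{BLR}
J.~Becerra Guerrero, G.~L\'opez-P\'erez and A.~Rueda Zoca,
\emph{Extreme differences between weakly open subsets and convex combinations
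of slices in Banach spaces},
Adv. Math. \textbf{269} (2015), 56--70.

\bibitem{BY}
J.~M. Borwein and L.~Yao,
\emph{Legendre-type integrands and convex integral functions},
arXiv:1208.5217.

\bibitem{CPR}
B.~Cascales, A.~P\'erez and M.~Raja,
\emph{Radon--Nikod\'ym indexes and measures of weak noncompactness},
J. Funct. Anal. \textbf{267} (2014), 3830--3858.

\bibitem{Ch}
R.~Chiclana,
\emph{Hereditary diameter rigidity in real $L_1$-spaces},
arXiv:2607.12770 (2026).

\bibitem{LM}
G.~L\'opez-P\'erez and R.~Medina,
\emph{The equivalence between CPCP and strong regularity under Krein--Milman
property}, 2024.

\bibitem{MPR}
M.~Mart\'in, Y.~Perreau and A.~Rueda Zoca,
\emph{Diametral notions for elements of the unit ball of a Banach space},
Dissertationes Math. \textbf{594} (2024).

\bibitem{Re}
Yu.~G. Reshetnyak,
\emph{Weak convergence of completely additive vector functions on a set},
Siberian Math. J. \textbf{9} (1968), 1039--1045.

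\bibitem{Vi}
A.~Visintin,
\emph{Strong convergence results related to strict convexity},
Comm. Partial Differential Equations \textbf{9} (1984), 439--466.

\end{thebibliography}

\end{document}
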